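\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\begin{document}

\title{The action of ageing histories in the $O(N)$ model:\\
how soft are time reparametrisations?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the dynamic action of an arbitrary ageing correlation in the large
$N$ $O(N)$ model, for all $d>2$ and $0<T<T_c$, and in all spherical models with
two-body interactions, an ordered phase and a power-law band edge. At age $s$
the action per component and per site is of order $1/s$, and its coefficient is
an explicit functional that does not depend on the interactions. This
functional vanishes on an infinite dimensional set of correlations. There the
action is of order $s^{-d/2}$ or larger, and we compute the coefficient of
$s^{-d/2}$ too. We then determine the cost of every time reparametrisation $h$.
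The term in $1/s$ is positive unless $h$ solves a Riccati equation,
$h'=\alpha+\beta h^2$. Besides the rescalings of time known from power counting,
the solutions include $\tanh\omega t$ and $\tan\omega t$. The coefficient of
$s^{-d/2}$ is finite for rescalings only. The cheapest fluctuations thus change
the shape of the scaling function, and generic reparametrisations are more
costly than they are by a factor of the order of the inverse
fluctuation-dissipation ratio.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The slow relaxation of a mean-field glass is described by equations that
determine the shape of the two-time correlation but not its clock: if $C(t,t')$
solves them, so does $C(h(t),h(t'))$~\cite{Somp,Cuku}. The terms that select $h$
vanish at long times, and one expects that $h$ can be changed at very little
cost. This soft mode has been proposed as the origin of dynamic heterogeneities
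in glasses~\cite{CKCC,review}. It also plays a central part in the theory of
effective temperatures~\cite{Kurchan}. In the Sachdev-Ye-Kitaev model, whose
relation to glassy dynamics is discussed in~\cite{Facoetti}, the cost of $h$ is
known and is given by the Schwarzian action~\cite{MS}.

Chamon, Cugliandolo and Yoshino asked whether coarsening systems have such a
mode~\cite{CCY}. They assigned scaling dimensions to the terms in the dynamic
equations and in the action of the large $N$ $O(N)$ model, and concluded that
only the rescalings $t\to\zeta t$ survive. They attributed this to the
divergence of the effective temperature and conjectured that it holds for all
coarsening systems. Since rescalings leave the ageing correlation unchanged, the
fluctuations of the model had to come from some other source. Later work
addressed the question through the joint fluctuations of correlations and
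responses, analytically for the spherical model at and above
$T_c$~\cite{AS} and also in finite dimensional coarsening
models~\cite{CC09,CLSZ}. Large deviations of one-time quantities, and their
condensation, have been studied in the Gaussian and large $N$
models~\cite{ZCG}.

Power counting shows that a set of equations changes its form under a
transformation. It does not tell us how improbable the transformed correlation
is, because the system may produce that correlation by reorganising its modes in
some quite different way. To decide whether a deformation is soft one has to
minimise the action over all histories that realise it, and compare with other
deformations. To our knowledge this has not been done for an ageing two-time
function in a coarsening system.

In this paper we carry out the minimisation. We obtain the asymptotic action for
an arbitrary ageing correlation, at the two orders in the age at which it is
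non-trivial, and we deduce the cost of all reparametrisations. The absence of
full reparametrisation invariance becomes a quantitative statement, valid for a
whole class of models. We also find soft reparametrisations that power counting
does not detect, and we identify the cheapest fluctuations. As in~\cite{CCY}, the
limit $N\to\infty$ is taken first and the self-consistent mass is uniform in
space. We do not settle the conjecture at finite $N$.

In Sect.~\ref{sec:model} we define the models and recall their typical
behaviour. In Sect.~\ref{sec:action} we define the action and state its two
asymptotic forms. Section~\ref{sec:time} is devoted to transformations of time,
and Sect.~\ref{sec:concl} contains our conclusions. The two asymptotic forms are
proved in the Appendices.

\section{The $O(N)$ model}
\label{sec:model}

\subsection{Dynamics}

Each of the $N$ components of the field is a vector $\phi$ with $V$ entries, one
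per lattice site. It obeys
\begin{equation}
\dot\phi=-[A+z(t)]\,\phi+\sqrt{2T}\,\dot W ,
\label{eq:langevin}
\end{equation}
where $\dot W$ is a standard white noise. The initial entries are independent
centred Gaussian variables of variance $\Delta^2>0$. The mass is
\begin{equation}
z(t)=r+g\,C(t,t),\qquad r<0<g ,
\label{eq:z}
\end{equation}
where $C(t,t')$ is the average of $\phi(t)\cdot\phi(t')/V$ over the components.

For the $O(N)$ model $A$ is minus the lattice Laplacian. More generally, we let
$A$ be any symmetric matrix with eigenvalues $\epsilon_k\in[0,\epsilon_{\max}]$
whose distribution converges, when $V\to\infty$, to a density $\varrho$ with
\begin{equation}
\varrho(\epsilon)\simeq\varrho_*\,\epsilon^{\theta-1}
\quad(\epsilon\to0),\qquad \varrho_*>0,\quad\theta>1 .
\label{eq:dos}
\end{equation}
Short-range ferromagnets have $\theta=d/2$. A long-range dispersion $|k|^{p}$
gives $\theta=d/p$, and the (soft) spherical spin-glass with two-body
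interactions has $\theta=3/2$. We define
\begin{equation}
G(t)=\int d\epsilon\,\varrho(\epsilon)\,e^{-\epsilon t},\qquad
\chi=\int d\epsilon\,\frac{\varrho(\epsilon)}{\epsilon},\qquad
m^2=-\frac rg-T\chi .
\end{equation}
We always work in the ordered phase, $T>0$ and $m^2>0$.

With $Y(t)=\exp\int_0^t z$, the propagator of a mode of energy $\epsilon$ is
\begin{equation}
R_\epsilon(t,t')=\frac{Y(t')}{Y(t)}\,e^{-\epsilon(t-t')},\qquad t\ge t' .
\label{eq:prop}
\end{equation}

\subsection{Separation of time-scales}

We call $s$ the age of the system and observe it during the window
$t,t'\in[s,bs]$, with $b>1$ fixed. We write $\tau=t/s$, $\sigma=t'/s$ and
$\ell=b-1$. For large $s$ the typical correlation is~\cite{CD,BDG,CLZ,CCY}
\begin{equation}
C(t,t')\simeq C_{st}(t-t')+m^2c_0(\tau,\sigma),
\end{equation}
with
\begin{equation}
C_{st}(t)=T\int_{|t|}^\infty dx\,G(x),\qquad
c_0(\tau,\sigma)=\left(\frac{2\sqrt{\tau\sigma}}{\tau+\sigma}\right)^{\theta}.
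\label{eq:c0}
\end{equation}
The response is $R(t,t')=Y(t')G(t-t')/Y(t)$, which is of order $s^{-\theta}$ in
the ageing regime. The fluctuation-dissipation ratio $X=TR/\partial_{t'}C$
therefore scales as
\begin{equation}
X\sim \frac{T}{m^2}\,s^{1-\theta}.
\label{eq:X}
\end{equation}

\section{The action}
\label{sec:action}

\subsection{The cost of an ageing correlation}

A {\it history} is a probability law $Q$ for the path of one component between
the times $0$ and $bs$. It represents the empirical distribution of the $N$
components, and averages over it are denoted by angular brackets. It defines a
correlation $C_Q(t,t')=\langle\phi(t)\cdot\phi(t')\rangle/V$ and, through
(\ref{eq:z}), a mass $z_Q(t)$. Let $P_z$ be the Gaussian law of the solution of
(\ref{eq:langevin}) for a given function $z$. The large $N$ action per component
and per site is the relative entropy
\begin{equation}
S(Q)=\frac1V\,H(Q\,|\,P_{z_Q})
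=\frac1V\left\langle\ln\frac{dQ}{dP_{z_Q}}\right\rangle .
\label{eq:S}
\end{equation}
This is the standard form of the rate function for weakly interacting
diffusions~\cite{DG,Fischer}, in which a history has weight $e^{-NVS}$. We take
(\ref{eq:S}) as our definition of the action, and our results are statements
about this functional. We assume neither that $Q$ is Gaussian nor that $z_Q$ is
small or slowly varying.

In the $O(N)$ model proper the mass is built from the field on each site, and it
reduces to (\ref{eq:z}) for translation invariant histories. Averaging $Q$ over
translations leaves $C_Q$ unchanged and, by convexity, does not increase $S$.
The infima below are thus also those of the $O(N)$ model over homogeneous
histories.

We want the cost of replacing $c_0$ by another function $c$. We allow any
strictly positive $c$ of the form
\begin{equation}
c(\tau,\sigma)=(\psi(\tau),\psi(\sigma)),\qquad \tau,\sigma\in[1,b],
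\end{equation}
where $\psi$ is a continuously differentiable curve of unit vectors that spans a
real Hilbert space ${\cal H}$. Every smooth positive correlation with
$c(\tau,\tau)=1$ is of this form. Its cost is
\begin{equation}
\Sigma[c]=\inf\Big\{S(Q):\ \sup_{t,t'\in[s,bs]}
\big|C_Q(t,t')-C_{st}(t-t')-m^2c(\tau,\sigma)\big|\le\delta\Big\}.
\label{eq:Sigma}
\end{equation}
The past $t<s$ is unconstrained, but its action is counted. The symbol
$\operatorname{Lim}$ stands for $V\to\infty$, then $s\to\infty$, then
$\delta\to0$. An equality involving $\operatorname{Lim}$ means that upper and
lower limits give the same final value.

\subsection{The action at order $1/s$}

Let $\lambda_n\ge0$ and $f_n$ be the eigenvalues and a complete orthonormal set
of eigenfunctions of the kernel $c$ on $[1,b]$. Note that $\sum_n\lambda_n=\ell$.
For an antisymmetric kernel $B$, with matrix elements $B_{mn}$ in this basis, we
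set
\begin{equation}
\|B\|_c^2=\frac12\sum_{m,n}\frac{B_{mn}^2}{\lambda_m+\lambda_n},
\label{eq:norm}
\end{equation}
with $0/0=0$. The same denominators appear in the Bures metric~\cite{BC}. For a
function $\zeta\in L^2[1,b]$ we introduce
\begin{equation}
B_\zeta(\tau,\sigma)=(\partial_\tau-\partial_\sigma)\,c(\tau,\sigma)
+[\zeta(\tau)-\zeta(\sigma)]\,c(\tau,\sigma).
\end{equation}

\medskip\noindent
{\bf Result I.} {\it For every $c$,}
\begin{equation}
\operatorname{Lim}\; s\,\Sigma[c]=\frac{m^2}{4T}\,J[c],\qquad
J[c]=\inf_\zeta\|B_\zeta\|_c^2 .
\label{eq:I}
\end{equation}

The proof is in Appendix~\ref{app:I}. The functional $J$ contains no reference
to the dimension, to the interactions or to the initial condition.

There is a useful geometric form of $J$. For $U\in L^2([1,b];{\cal H})$ let
\[
B^U(\tau,\sigma)=(U(\tau),\psi(\sigma))-(U(\sigma),\psi(\tau)).
\]
We claim that
\begin{equation}
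\|B^U\|_c^2=\inf_{\mathsf A}\int_1^b d\tau\,\|U+{\mathsf A}\psi\|^2
\;\le\;\int_1^b d\tau\,\|U\|^2 ,
\label{eq:proj}
\end{equation}
where ${\mathsf A}$ runs over the symmetric operators of finite rank on
${\cal H}$. Indeed, expand $\psi=\sum_m\sqrt{\lambda_m}f_m e_m$, with $e_m$ an
orthonormal basis of ${\cal H}$ labelled by the non-zero eigenvalues, and
$U=\sum_{m,n}u_{mn}f_n e_m$. The integral equals
$\sum_{m,n}(u_{mn}+{\mathsf A}_{mn}\sqrt{\lambda_n})^2$. Minimising over
${\mathsf A}_{mn}={\mathsf A}_{nm}$ leaves
\[
\frac{(u_{mn}\sqrt{\lambda_m}-u_{nm}\sqrt{\lambda_n})^2}{\lambda_m+\lambda_n}
=\frac{(B^U_{mn})^2}{\lambda_m+\lambda_n}
\]
for each unordered pair. Finite rank truncations approach the minimum because
$\sum u_{mn}^2$ converges. This proves (\ref{eq:proj}). Since
$B_\zeta=B^{\psi'+\zeta\psi}$, we obtain
\begin{equation}
J[c]=\inf_{{\mathsf A},\zeta}\int_1^b d\tau\,
\|\psi'+({\mathsf A}+\zeta)\psi\|^2 .
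\label{eq:geo}
\end{equation}
Thus $J$ measures how far $\psi$ is from being the noiseless flow of {\it some}
quadratic energy on the sphere. The system can choose that energy, because it
can choose which of its slow modes to populate.

\subsection{The soft correlations}

For three times in the window define
\begin{equation}
\Omega(\tau_1,\tau_2,\tau_3)=\sum_{\rm cyclic}
(\partial_{\tau_1}-\partial_{\tau_2})\ln c(\tau_1,\tau_2).
\end{equation}
This is the cyclic sum of $B_\zeta/c$ for every $\zeta$. Hence, in $L^2$ norms,
$\|\Omega\|\le3\sqrt\ell\,\|B_\zeta\|/c_{\min}$, where $c_{\min}$ is the minimum
of $c$. Moreover $\lambda_m+\lambda_n\le\ell$ for $m\ne n$, so that
$\|B\|_c^2\ge\|B\|^2/(2\ell)$. It follows that
\begin{equation}
J[c]\ge\frac{c_{\min}^2}{18\,\ell^2}\iiint d\tau_1d\tau_2d\tau_3\;\Omega^2 .
\label{eq:Omega}
\end{equation}

If $J=0$ then $\Omega=0$. Averaging this identity over $\tau_3$ gives a
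continuous $\zeta$ with $B_\zeta=0$. The function
$c\,\exp(\int^\tau\zeta+\int^\sigma\zeta)$ is then annihilated by
$\partial_\tau-\partial_\sigma$, and so
\begin{equation}
c(\tau,\sigma)=\frac{F(\tau+\sigma)}{\sqrt{F(2\tau)F(2\sigma)}}
\label{eq:soft}
\end{equation}
for some positive, continuously differentiable $F$. Conversely, (\ref{eq:soft})
gives $B_\zeta=0$ with $\zeta=(\ln F)'(2\tau)$. Therefore {\it $J$ vanishes
exactly on the correlations} (\ref{eq:soft}). We call them soft. A soft
correlation determines $F(x)$ up to a factor ${\rm const}\times e^{-a_0x}$, since
$\partial_\tau\partial_\sigma\ln c=(\ln F)''(\tau+\sigma)$.

\subsection{The action at order $s^{-\theta}$}

Let $a=s\epsilon$ be the scaled energy and
$\varrho_0(da)=\varrho_*a^{\theta-1}da$. Decompose a positive measure $\mu$ on
$[0,\infty)$ as $\mu=w\,\varrho_0+\mu_{\rm sing}$ and set
\begin{equation}
{\cal S}(\mu)=\frac12\int\varrho_0(da)\,[\,w-1-\ln w\,]
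+\frac12\,\mu_{\rm sing}([0,\infty)).
\label{eq:calS}
\end{equation}
Functionals of this type are familiar from the large deviations of Gaussian
quadratic forms~\cite{GRZ}. The singular part describes
condensation~\cite{ZCG}. We call $c_\mu$ the correlation (\ref{eq:soft}) built
with $F(x)=\int\mu(da)\,e^{-ax}$.

\medskip\noindent
{\bf Result II.} {\it For every $c$,}
\begin{equation}
\operatorname{Lim}\; s^{\theta}\,\Sigma[c]=I[c],\qquad
I[c]=\inf\{{\cal S}(\mu):\ c_\mu=c\},
\label{eq:II}
\end{equation}
{\it where $I[c]=\infty$ if there is no such $\mu$.}

\medskip
The proof is in Appendix~\ref{app:II}. The typical correlation $c_0$ corresponds
to $w=1$. The function $w(a)$ is the factor by which the modes of energy $a/s$
were over- or under-populated by the initial condition and the early noise.

\section{Time transformations}
\label{sec:time}

\subsection{Global time-reparametrisation}

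Let $h$ be continuously differentiable on $[1,b]$, with $h>0$ and $h'>0$. The
reparametrised correlation is
\begin{equation}
c_h(\tau,\sigma)=c_0(h(\tau),h(\sigma)).
\end{equation}
As in glassy systems, the stationary part is left untouched. We introduce
\begin{equation}
D[h]=\frac\theta4\,\min_{\alpha,\beta}\int_1^b d\tau\,
\left(\frac{h'-\alpha-\beta h^2}{h}\right)^2 .
\label{eq:D}
\end{equation}

\medskip\noindent
{\bf Result III.} {\it For every $h$,}
\begin{equation}
\kappa_h\,D[h]\le J[c_h]\le D[h],
\label{eq:III}
\end{equation}
{\it with the strictly positive coefficient}
\[
\kappa_h=\frac{\theta\,c_h(1,b)^2\,h(1)^2}{96\,\ell^2\,h(b)^6}
\iint d\tau d\sigma\,[h(\tau)^2-h(\sigma)^2]^2 .
\]
{\it In particular, $J[c_h]=0$ if and only if $h'=\alpha+\beta h^2$ for some
constants $\alpha$ and $\beta$. Furthermore, $I[c_h]$ is finite if and only if
$h$ is proportional to $\tau$, and in that case it vanishes.}

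\medskip
We prove the two parts in turn.

\subsection{Reparametrisations at order $1/s$}

Write $h_i=h(\tau_i)$. From (\ref{eq:c0}),
\[
(\partial_{\tau_1}-\partial_{\tau_2})\ln c_h
=\theta\left[\frac{h_1'}{2h_1}-\frac{h_2'}{2h_2}
-\frac{h_1'-h_2'}{h_1+h_2}\right].
\]
Only the last term contributes to $\Omega$. We reduce the cyclic sum to a common
denominator, using $(h_2+h_3)(h_3+h_1)=h_3^2+h_1h_2+h_2h_3+h_3h_1$, and find
\begin{equation}
|\Omega|=\frac{\theta}{(h_1+h_2)(h_2+h_3)(h_3+h_1)}
\left|\det\begin{pmatrix}1&h_1^2&h_1'\\1&h_2^2&h_2'\\1&h_3^2&h_3'
\end{pmatrix}\right| .
\end{equation}
The triple integral of the squared determinant is $3!$ times the Gram
determinant of the functions $1$, $h^2$ and $h'$. This Gram determinant equals
\[
\frac12\iint[h(\tau)^2-h(\sigma)^2]^2\;\times\;
\min_{\alpha,\beta}\int(h'-\alpha-\beta h^2)^2 .
\]
The last factor is at least $4h(1)^2D[h]/\theta$. The denominator in $\Omega$ is
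at most $8h(b)^3$, and $c_{\min}=c_h(1,b)$. Inserting these bounds in
(\ref{eq:Omega}) gives the left inequality in (\ref{eq:III}).

For the right inequality, let $\psi_0$ be the curve associated with $c_0$, so
that $\psi=\psi_0\circ h$ and $\|\psi_0'(h)\|^2=\theta/(4h^2)$. Choose
\[
U=(h'-\alpha-\beta h^2)\,\psi_0'(h),\qquad
\zeta=-\theta\,\frac{\alpha-\beta h^2}{2h}.
\]
Since $(\beta h_1^2-\beta h_2^2)/(h_1+h_2)=\beta h_1-\beta h_2$, one has
$B_\zeta=B^U$. Equation~(\ref{eq:proj}) then gives $J[c_h]\le D[h]$.

Up to a constant factor, which does not affect $c_h$, the positive increasing
solutions of the Riccati equation and their functions $F$ are
\begin{center}
\begin{tabular}{lll}
\hline
& $h(\tau)$ & $F(x)$\\
\hline
(a) & $\tau+\tau_0$ & $(x+2\tau_0)^{-\theta}$\\
(b) & $\tanh\omega(\tau+\tau_0)$ & $[\sinh\omega(x+2\tau_0)]^{-\theta}$\\
(c) & $\tan\omega(\tau+\tau_0)$ & $[\sin\omega(x+2\tau_0)]^{-\theta}$\\
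(d) & $1/(\tau_0-\tau)$ & $(2\tau_0-x)^{-\theta}$\\
(e) & $\coth\omega(\tau_0-\tau)$ & $[\sinh\omega(2\tau_0-x)]^{-\theta}$\\
\hline
\end{tabular}
\end{center}
Here $\omega>0$, and $\tau_0$ is such that $h$ is positive and finite in the
window. All these functions have the constant Schwarzian derivative
$2\alpha\beta$. Cases (a), (b) and (c) are the Laplace transforms of the gamma,
negative binomial and Meixner laws~\cite{Morris}. Case (b) describes ageing that
comes to a halt. Every $h$ outside the table has a cost of exact order $1/s$.
Examples are $h=\tau^p$ with $p>0$, $p\ne1$, and $h=e^\tau$.

\subsection{Reparametrisations at order $s^{-\theta}$}

Suppose that $c_h=c_\mu$ with ${\cal S}(\mu)<\infty$. Then $c_h$ is soft, so $h$
is in the table. The Laplace transform of $\mu$ equals the tabulated $F$ up to a
factor ${\rm const}\times e^{-a_0x}$, and it is analytic everywhere to the right
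of the window. This excludes (c), (d) and (e), in which $F$ diverges at a finite
point there.

In case (b) the expansion of $F$ in powers of $e^{-2\omega x}$ shows that $\mu$
is purely atomic. Then $w=0$ and ${\cal S}(\mu)=\infty$.

In case (a), $\mu$ has a density proportional to
$(a-a_0)^{\theta-1}e^{-2\tau_0a}$ on $a>a_0$, with $a_0\ge0$. Finiteness of
(\ref{eq:calS}) requires $w>0$ almost everywhere, so $a_0=0$ and
$w\propto e^{-2\tau_0a}$. Since $\varrho_0$ has infinite mass, the integral
converges only if $w=1$, that is $\tau_0=0$. This completes the proof of
Result III.

\subsection{Other scaling functions}

The lack of invariance is not special to $c_0$. Take any smooth correlation
(\ref{eq:soft}) with $\Gamma=(\ln F)''>0$, and a smooth $h$ with values in its
domain. If the reparametrised correlation is also soft, then
$h'(\tau)h'(\sigma)\Gamma(h(\tau)+h(\sigma))$ depends only on $\tau+\sigma$.
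Applying $(\partial_\tau-\partial_\sigma)^2$ to its logarithm at $\sigma=\tau$
yields
\begin{equation}
(\ln h')''+h''\,(\ln\Gamma)'(2h)=0 .
\end{equation}
This is an ordinary differential equation of third order. No such scaling
function can therefore have more than a three-parameter family of soft
reparametrisations.

\subsection{The response and the effective temperature}

The reparametrisations (b), (c) and (e) are not symmetries of the response. For
any $z$, the response of (\ref{eq:langevin}) in the ageing regime is
$(t-t')^{-\theta}$ times functions of a single time. A reparametrisation
preserves this form only if it is a M\"obius map, which is the covariance used
in local scale invariance~\cite{HPGL}. This is why these soft modes of the
correlation do not appear in an analysis of the equation for $R$.

Let us now compare a reparametrisation outside the table with a deformation
$c_\mu$ of finite, non-zero $I$. By Results I and II the ratio of their costs is
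\begin{equation}
\frac{\Sigma[c_h]}{\Sigma[c_\mu]}\simeq
\frac{J[c_h]}{4\,I[c_\mu]}\;\frac{m^2}{T}\,s^{\theta-1}\;\sim\;\frac1X ,
\label{eq:ratio}
\end{equation}
where we used (\ref{eq:X}). The stiffness of the clock, in units of the
stiffness of the cheapest modes, is of the order of $T_{\rm eff}/T=1/X$. This
holds for the dependence on the age as well as on the temperature.

\subsection{Summary}

In the sense of the limit $\operatorname{Lim}$, reparametrisations fall into
three classes.

{\it i.} Rescalings leave the correlation unchanged and cost nothing.

{\it ii.} The other solutions of $h'=\alpha+\beta h^2$ cost much less than $1/s$
and much more than $s^{-\theta}$.

{\it iii.} All remaining $h$ cost $m^2J[c_h]/(4Ts)$, with $J[c_h]>0$.

The deformations with $0<I<\infty$ are cheaper than those in classes {\it ii}
and {\it iii}, and none of them is a reparametrisation of $c_0$.

\section{Conclusions}
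\label{sec:concl}

We have obtained the asymptotic action of the ageing correlation in all large
$N$ models with a quadratic interaction and a band edge of the form
(\ref{eq:dos}). It has two scales. Driving the slow field away from a noiseless
flow requires a sustained fluctuation of the noise, and costs $1/s$. Selecting a
different noiseless flow only requires changing the initial weights of a
fraction $s^{-\theta}$ of the modes. For short-range interactions this fraction
is the inverse volume of a domain.

The statement of~\cite{CCY} that only rescalings survive is exact at the lower
of these scales. At the higher one it has to be enlarged to the Riccati family.
The fluctuations whose origin was left open there are, at the level of the
global correlation, the changes of shape $c_\mu$ weighted by (\ref{eq:calS}).
The proposed relation between a diverging effective temperature and the loss of
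reparametrisation invariance takes the form (\ref{eq:ratio}).

Our proofs rest on the symmetry of the matrix $A$ and on the uniformity of the
mass. They do not cover finite $N$, a mass that fluctuates in space, or the
marginal case $\theta=1$, which has no ordered phase at $T>0$. The definition
(\ref{eq:Sigma}) makes sense much more generally. It would be interesting to
evaluate it for the $p$-spin model, where one expects reparametrisations to be
the cheapest deformations.

\appendix

\section{The equation for the mass}
\label{app:mass}

An overline denotes the average $V^{-1}\sum_k$ over the eigenmodes of $A$. The
letter $M$ denotes constants that do not depend on $s$ or $V$, and a subscript
shows a further dependence. Since $V\to\infty$ at fixed $s$, the function
$\overline{e^{-\epsilon_kt}}/G(t)$ tends to one uniformly on $[0,2bs]$, and the
distribution function of the $\epsilon_k$ also converges uniformly. We always
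take $V$ so large that these errors are negligible.

Let $y=Y^2$. For any history and $t\ge t'$ we define the excess $E$ by
\begin{equation}
Y(t)Y(t')\,C(t,t')=\Delta^2G(t+t')
+2T\int_0^{t'}dt''\,y(t'')\,G(t+t'-2t'')+E(t,t').
\label{eq:E}
\end{equation}
The first two terms on the right are the value given by $P_z$. Write
$E(t)=E(t,t)$ and $G_2(t)=G(2t)$. Equation~(\ref{eq:z}) becomes
\begin{equation}
\dot y=2ry+2g\,[\Delta^2G_2+2T\,G_2*y+E],\qquad y(0)=1 .
\label{eq:y}
\end{equation}
Put $K_0(t)=2ge^{2rt}$ and $j=2T\,K_0*G_2$. Then $\int j=gT\chi/|r|<1$, and the
solution is
\begin{equation}
y=y_0+K*E,\qquad K=\sum_{n\ge0}K_0*j^{*n},\qquad
y_0=\frac K{2g}+\Delta^2K*G_2 .
\label{eq:renewal}
\end{equation}
The kernel $K$ is positive and $\int K=1/m^2$.

In an $n$-fold convolution at time $t$ one of the arguments is at least $t/n$.
Hence $j^{*n}(t)\le Mn^{1+\theta}(\int j)^{n-1}(1+t)^{-\theta}$, and
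\begin{equation}
K(t),\ y_0(t)\le M(1+t)^{-\theta}.
\label{eq:Kbound}
\end{equation}
The same bound lets us take the limit of $t^\theta y_0(t)$ term by term.
Inserting it in the integrated form of (\ref{eq:y}) gives the known
behaviour~\cite{BDG,CLZ}
\begin{equation}
y_0(t)\simeq\frac{v}{m^2}\,G(2t),\qquad v=\Delta^2+2T\int_0^\infty y_0 .
\label{eq:y0}
\end{equation}

Finally, suppose that $y(s\tau)$, suitably normalised, converges uniformly on
$[1/2,b]$ to a positive continuous function. For $t''\ge s/2$ and $t,t'$ in the
window, the ratio $y(t'')/[Y(t)Y(t')]$ is then bounded. It tends to one when
$t+t'-2t''$ stays bounded. Since $G$ is integrable, this part of the integral in
(\ref{eq:E}) produces $C_{st}$. Uniformly in the window,
\begin{equation}
C(t,t')=C_{st}(t-t')+
\frac{\Delta^2G(t+t')+2T\int_0^{s/2}dt''\,y(t'')G(t+t'-2t'')+E(t,t')}
{Y(t)Y(t')}+o(1).
\label{eq:split}
\end{equation}

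\section{The action at order $1/s$}
\label{app:I}

\subsection{Upper bound}

By (\ref{eq:geo}) we can choose ${\mathsf A}$ and a continuous $\zeta$ such that
$U=\psi'+({\mathsf A}+\zeta)\psi$ has $\int\|U\|^2$ as close to $J[c]$ as we
wish. Add a constant to ${\mathsf A}$ and subtract it from $\zeta$, so that the
finitely many eigenvalues $a_j$ of ${\mathsf A}$ are non-negative. Let $\Pi_j$ be
the spectral projectors, and define
\[
\Psi(\tau)=e^{(1-\tau){\mathsf A}}\psi(1)\quad(0\le\tau\le1),\qquad
\Psi(\tau)=e^{\int_1^\tau\zeta}\,\psi(\tau)\quad(1\le\tau\le b).
\]
Then $\Psi'+{\mathsf A}\Psi$ vanishes for $\tau<1$ and equals $\|\Psi\|\,U$ for
$\tau>1$.

Choose $\nu_s$ with $s^{-\theta}\ll\nu_s\ll s^{-1}$. Let $n_j$ be a unit
eigenvector of $A$ whose eigenvalue tends to $a_j/s$ as $V\to\infty$. It exists
for large $s$ by (\ref{eq:dos}). Let ${\cal G}$ be a centred Gaussian linear
form on ${\cal H}$, with covariance the scalar product and independent of the
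noise and the initial condition. Set
\[
\Phi(t)=\sqrt{\nu_sV}\,\sum_j{\cal G}(\Pi_j\Psi(t/s))\,n_j .
\]
We define $y$, and hence $z$, by (\ref{eq:renewal}) with
$E(t)=\nu_s\|\Psi(t/s)\|^2$. We let $Q$ be the law of $\phi^z+\Phi/Y$, where
$\phi^z$ has law $P_z$. Its excess is $E(t,t')=\nu_s(\Psi(\tau),\Psi(\sigma))$,
so $z_Q=z$.

The kernel $K$ has integral $1/m^2$, and $y_0\ll\nu_s$ at times of order $s$.
Therefore
\[
y(s\tau)/\nu_s\to\|\Psi(\tau)\|^2/m^2
\]
uniformly on $[1/2,b]$. Also $\int_0^{bs}y\le M(1+s\nu_s)$ is bounded. The first
two terms in the numerator of (\ref{eq:split}) are thus
$O(s^{-\theta})=o(\nu_s)$, and $C-C_{st}\to m^2c$ uniformly.

For fixed $\Phi$ the law of the field is a translate of $P_z$. The
Cameron-Martin formula and the convexity of the relative entropy give
\[
S\le\frac{\langle|\Phi(0)|^2\rangle}{2\Delta^2V}
+\frac1{4TV}\int_0^{bs}dt\,\frac{\langle|\dot\Phi+A\Phi|^2\rangle}{y(t)}
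=O(\nu_s)+\frac{m^2}{4Ts}\left[\int_1^b\|U\|^2+o(1)\right].
\]
This is the upper bound in (\ref{eq:I}).

\subsection{Lower bound}

Take a sequence of histories that satisfy the constraint in (\ref{eq:Sigma}),
with $s\to\infty$, $\delta\to0$ and $sS\to\Lambda<\infty$. We have to show that
$J[c]\le4T\Lambda/m^2$.

We use two standard properties of the relative entropy. First, the modes are
independent under $P_z$. Their relative entropies $S_k$ therefore satisfy
$\overline{S_k}\le S$. If a linear functional of mode $k$ has unit variance under
$P_z$ and second moment $x$ under $Q$, then
\begin{equation}
S_k\ge\tfrac12(x-1-\ln x).
\label{eq:ent}
\end{equation}
Second, by Girsanov's theorem under a finite entropy
condition~\cite{Leonard}, there are an adapted force $u$ and a $Q$-Brownian
motion $W$ such that
\begin{equation}
d\phi_k=[-(\epsilon_k+z)\phi_k+u_k]\,dt+\sqrt{2T}\,dW_k,\qquad
\int_0^{bs}dt\,\overline{\langle u_k^2\rangle}\le4TS .
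\label{eq:gir}
\end{equation}

\subsubsection{An exact identity}

Define $C_s(\tau,\sigma)=C(s\tau,s\sigma)$, $\zeta_s(\tau)=sz(s\tau)$ and
\[
N_s(\tau,\sigma)=s\,\overline{\langle u_k(s\tau)\phi_k(s\sigma)\rangle},\qquad
\rho_s(\tau,\sigma)=\sqrt{2T}\,\partial_\tau
\overline{\langle W_k(s\tau)\phi_k(s\sigma)\rangle}.
\]
The last derivative exists in $L^2$ by the It\^o isometry, and it vanishes for
$\tau>\sigma$. We differentiate $C_s$ with respect to each time and subtract.
The term $\overline{\epsilon_k\langle\phi_k(t)\phi_k(t')\rangle}$ is symmetric
and cancels. For $\tau<\sigma$ we are left with
\begin{equation}
(\partial_\tau-\partial_\sigma)C_s+[\zeta_s(\tau)-\zeta_s(\sigma)]\,C_s
=N_s(\tau,\sigma)-N_s(\sigma,\tau)+\rho_s(\tau,\sigma).
\label{eq:ident}
\end{equation}
The main task is to show that $\rho_s$ is negligible, although we know nothing a
priori about the size of $\zeta_s$.

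\subsubsection{A bound on the propagator}

Let $n(\epsilon)$ be the fraction of modes with $\epsilon_k\le\epsilon$, and let
$v_\epsilon(t)=2T\int_0^tdt'\,R_\epsilon(t,t')^2$. Under $P_z$ each of these
modes has variance at least $v_\epsilon(t)$. By (\ref{eq:ent}),
\[
2S_k\ge\ln[v_\epsilon(t)/\langle\phi_k(t)^2\rangle]-1 .
\]
We average over these modes and use Jensen's inequality. Since $C(t,t)$ is
bounded in the window, we obtain
\begin{equation}
v_\epsilon(t)\le\frac{M}{n(\epsilon)}\,e^{2S/n(\epsilon)},\qquad t\in[s,bs].
\label{eq:v}
\end{equation}

\subsubsection{The response term}

We claim that, for every $\gamma>0$,
\begin{equation}
\iint_{\sigma-\tau\ge\gamma}d\tau d\sigma\,|\rho_s|\to0 .
\label{eq:rho}
\end{equation}
Let $q(\tau,\sigma)$ be supported in this region, with $|q|\le1$. Then
\[
\iint q\,\rho_s=\sqrt{2T}\int d\sigma\,
\overline{\langle\phi_k(s\sigma)Z_k(\sigma)\rangle},\qquad
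Z_k(\sigma)=\int q(t/s,\sigma)\,dW_k(t),
\]
and $\langle Z_k^2\rangle\le bs$. Fix a small $\eta>0$ and define $\epsilon_*$ by
$n(\epsilon_*)=\eta/s$. By the Cauchy-Schwarz inequality the modes below
$\epsilon_*$ contribute at most $M\sqrt{s\,n(\epsilon_*)}=M\sqrt\eta$.

For a mode above $\epsilon_*$, put $t'=s\sigma$ and integrate (\ref{eq:gir})
starting from a time $t_1\in[t'-\gamma s,\,t'-\gamma s/2]$. The noise after
$t_1$ is uncorrelated with $Z_k(\sigma)$. Averaging over $t_1$ gives
\[
|\langle\phi_k(t')Z_k(\sigma)\rangle|\le\sqrt{bs}\int_s^{t'}dt\,
R_{\epsilon_k}(t',t)\,p_k(t),\qquad
p_k=\langle u_k^2\rangle^{1/2}+\frac{2\langle\phi_k^2\rangle^{1/2}}{\gamma s}.
\]
Note that $\int_s^{bs}\overline{p_k^2}\,dt\le M_\gamma/s$. Let
$\Gamma_\epsilon(t)=\int_t^{bs}dt'\,R_\epsilon(t',t)$. We write
$R_\epsilon(t',t)=R_{\epsilon/2}(t',t)\,e^{-\epsilon(t'-t)/2}$ and apply the
Cauchy-Schwarz inequality and (\ref{eq:v}). For $\epsilon>\epsilon_*$,
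\[
\int_s^{bs}dt\,\Gamma_\epsilon(t)^2\le\frac1{2T\epsilon}\int_s^{bs}dt'\,
v_{\epsilon/2}(t')\le\frac{M_\eta\,s}{\epsilon\,n(\epsilon/2)} .
\]
Here we used that $n(\epsilon/2)\ge\eta/(Ms)$, so that the exponential in
(\ref{eq:v}) is bounded. These modes therefore contribute at most
\[
\frac{M}{\sqrt s}\left(\frac{M_\gamma}s\right)^{1/2}
\left(M_\eta\,s\int_{\epsilon>\epsilon_*}
\frac{d\epsilon\,\varrho(\epsilon)}{\epsilon\,n(\epsilon/2)}\right)^{1/2}
\le\frac{M_{\eta,\gamma}}{\sqrt{s\epsilon_*}} .
\]
Now $\epsilon_*$ is of order $(\eta/s)^{1/\theta}$ and $\theta>1$, so
$s\epsilon_*\to\infty$. The bounds are uniform in $q$. Letting $s\to\infty$ and
then $\eta\to0$ proves (\ref{eq:rho}).

\subsubsection{The ageing limit}

The functions $C_s$ are bounded, and they converge to $m^2c$ uniformly away from
the diagonal. By (\ref{eq:gir}), for any $q\in L^2([1,b]^2)$,
\[
\left|\iint q\,N_s\right|^2\le4T\,sS\iiint d\tau d\sigma d\sigma'\,
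q(\tau,\sigma)\,q(\tau,\sigma')\,C_s(\sigma,\sigma').
\]
Along a subsequence $N_s$ thus converges weakly in $L^2$. Its limit $N_\infty$
satisfies
\[
\left|\iint qN_\infty\right|^2\le4T\Lambda\,m^2\int d\tau\,
\Big\|\int d\sigma\,q(\tau,\sigma)\psi(\sigma)\Big\|^2 .
\]
By the Riesz representation theorem there is $U\in L^2([1,b];{\cal H})$ with
\[
N_\infty(\tau,\sigma)=m^2(U(\tau),\psi(\sigma)),\qquad
\int\|U\|^2\le4T\Lambda/m^2 .
\]

Divide (\ref{eq:ident}) by $C_s$ and use (\ref{eq:rho}). Away from the diagonal,
in the sense of distributions,
\[
\zeta_s(\tau)-\zeta_s(\sigma)\to
\Xi(\tau,\sigma)=\frac{B^U}{c}-(\partial_\tau-\partial_\sigma)\ln c .
\]
The limit is square integrable. Its cyclic sum over three times vanishes almost
everywhere, because that of the left-hand side vanishes identically. Averaging
over the third time gives $\Xi=\zeta(\tau)-\zeta(\sigma)$ with $\zeta\in L^2$.
Thus $B_\zeta=B^U$, and (\ref{eq:proj}) yields $J[c]\le4T\Lambda/m^2$. This
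completes the proof of Result I.

\section{The action at order $s^{-\theta}$}
\label{app:II}

Given $z$, the path of mode $k$ is equivalent to the pair $\xi_k$ formed by
$\phi_k(0)/\Delta$ and the noise reconstructed from (\ref{eq:langevin}). Under
$P_z$ this is a standard Gaussian linear form on ${\mathbb R}\oplus L^2[0,bs]$.
We have $Y(t)\phi_k(t)=\xi_k(e_k(t))$, where
\[
e_k(t)=\Big(\Delta e^{-\epsilon_kt},\
\sqrt{2T}\,Y(t')\,e^{-\epsilon_k(t-t')}\,{\bf 1}_{t'<t}\Big).
\]
Let $1+D_k$ be the second moment operator of $\xi_k$ under $Q$. Then
\[
E(t,t')=\overline{(e_k(t),D_ke_k(t'))}.
\]
For every $\eta>0$, inequality (\ref{eq:ent}) implies
\begin{equation}
\|D_k\|\le\eta+M_\eta S_k .
\label{eq:Dk}
\end{equation}

\subsection{Histories of low action}

Consider any sequence of histories with $s\to\infty$ and $s^\theta S$ bounded.
We show that, along a subsequence, there is a measure $\mu$ such that
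\begin{equation}
{\cal S}(\mu)\le\liminf s^\theta S,\qquad
C-C_{st}\to m^2c_\mu\ \mbox{ uniformly in the window.}
\label{eq:compact}
\end{equation}
This gives the lower bound in (\ref{eq:II}).

\subsubsection{The mass}

From (\ref{eq:Dk}),
\begin{equation}
|E(t)|\le\eta\,[\Delta^2G_2+2T\,G_2*y](t)
+M_\eta S\Big[\Delta^2+2T\int_0^ty\Big].
\label{eq:Ebound}
\end{equation}
Let $y_\pm$ be the function $y_0$ of the model in which $\Delta^2$ and $T$ are
multiplied by $1\pm\eta$. For small $\eta$ these models are still in the ordered
phase. Their kernels $K$ are positive and integrable, so (\ref{eq:renewal})
gives
\[
y_--M_\eta S\Big(1+\int_0^ty\Big)\le y\le y_++M_\eta S\Big(1+\int_0^ty\Big).
\]
Since $sS\to0$, Gronwall's lemma bounds $\int_0^{bs}y$. We conclude that
$y(t)\le M(1+t)^{-\theta}$ on $[0,bs]$. Letting $\eta\to0$ we also see that
$y\to y_0$ pointwise, and hence in $L^1[0,bs]$. Finally, (\ref{eq:Ebound}) gives
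$\int_0^{bs}|E(t)|\,dt\le M\eta+M_\eta sS$, so this integral tends to zero.

\subsubsection{The weights of the slow modes}

Let $e_*=(\Delta,\sqrt{2T}\,Y)$, for which $\|e_*\|^2\to v$. Define
\[
w_k=\frac{\langle\xi_k(e_*)^2\rangle}{\|e_*\|^2},\qquad
\mu_s=s^\theta\,\overline{w_k\,\delta_{s\epsilon_k}} .
\]
By (\ref{eq:Dk}), $\mu_s([0,L])\le M(1+L^\theta)$. We can therefore extract a
vague limit $\mu$, whose Laplace transform $F$ is finite on $(0,\infty)$.

For $p<1$ one has $w-1-\ln w\ge pw+\ln(1-p)$. Take a continuous function
$p(a)<1$ of compact support. Then (\ref{eq:ent}) gives
\[
\liminf s^\theta S\ge\frac12\int p\,d\mu+\frac12\int\ln(1-p)\,d\varrho_0 .
\]
The supremum of the right-hand side over $p$ is ${\cal S}(\mu)$. This is the
first part of (\ref{eq:compact}). In particular $\mu\ne0$, and so $F>0$.

\subsubsection{The correlation}

Let $t,t'\in[s/4,bs]$. For the modes with $s\epsilon_k\le L$, the bound on $y$
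and dominated convergence give
\[
\|e_k(t)-e^{-\epsilon_kt}e_*\|\to0
\]
uniformly. Their contribution to $s^\theta E(t,t')$ is thus
\[
v\int_{[0,L]}e^{-a(\tau+\sigma)}\,(\mu-\varrho_0)(da)+o(1),
\]
provided $L$ is not an atom of $\mu$. For the other modes, splitting the time
integral at $t/2$ gives
$\|e_k(t)\|^2\le M(e^{-\epsilon_ks/4}+s^{-\theta}/\epsilon_k)$. By (\ref{eq:Dk})
their contribution to $s^\theta|E|$ is at most
\[
M\eta+M_\eta\,(e^{-L/4}+sS/L).
\]
We let $s\to\infty$, then $L\to\infty$, then $\eta\to0$. With $F_0$ the Laplace
transform of $\varrho_0$, we obtain
\begin{equation}
s^\theta E(s\tau,s\sigma)\to v\,[F(\tau+\sigma)-F_0(\tau+\sigma)]
\label{eq:Elim}
\end{equation}
uniformly for $\tau,\sigma\in[1/4,b]$.

Now use (\ref{eq:renewal}) at $t=s\tau$ with $\tau\ge1/2$. The times before $s/4$
contribute $o(s^{-\theta})$ to $K*E$, by (\ref{eq:Kbound}) and because
$\int|E|\to0$. The later times contribute $E(t)/m^2+o(s^{-\theta})$. Together
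with (\ref{eq:y0}), this gives
\[
s^\theta y(s\tau)\to vF(2\tau)/m^2
\]
uniformly on $[1/2,b]$. We may therefore apply (\ref{eq:split}). By dominated
convergence, the first two terms in its numerator add up to
$s^{-\theta}[vF_0(\tau+\sigma)+o(1)]$. Adding (\ref{eq:Elim}) and dividing by
$Y(t)Y(t')$ proves the second part of (\ref{eq:compact}).

\subsection{Upper bound}

Let ${\cal S}(\mu)<\infty$. Replace $\mu$ by $\varrho_0$ beyond a large $L$.
Then replace it, on each interval of a fine partition of $[0,L]$, by the
multiple of $\varrho_0$ that has the same mass. Neither step increases
${\cal S}$. For the second one this follows from Jensen's inequality and from
the fact that the slope of $w-1-\ln w$ is less than one. Both steps change
$c_\mu$ as little as we wish. It is therefore enough to treat
$\mu=w\varrho_0$, with $w$ a positive step function equal to one for $a>L$.

Let $\hat e$ be the unit vector proportional to $(\Delta,\sqrt{2Ty_0})$ in
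${\mathbb R}\oplus L^2[0,bs]$. Take the $\xi_k$ to be independent centred
Gaussian forms with
\[
D_k=[w(s\epsilon_k)-1]\;\hat e\otimes\hat e .
\]
With this choice (\ref{eq:y}) is a causal equation for $y$. Its right-hand side
is locally Lipschitz while $y>0$, is at least $2ry$, and is at most
$M(1+\int_0^ty)$. It thus has a positive solution on $[0,bs]$.

The field $\phi_k(t)=\xi_k(e_k(t))/Y(t)$ defines a history with $z_Q=z$. Its
action is the relative entropy of the $\xi_k$,
\[
S=\tfrac12\,\overline{w(s\epsilon_k)-1-\ln w(s\epsilon_k)}
=s^{-\theta}\,[{\cal S}(\mu)+o(1)].
\]
The preceding subsection applies to these histories. In particular $y\to y_0$ in
$L^1$, so $e_*/\|e_*\|-\hat e\to0$ and $w_k-w(s\epsilon_k)\to0$ uniformly in $k$.
The limiting measure is then $w\varrho_0$, and $C-C_{st}\to m^2c_\mu$. This
completes the proof of Result II.

\end{document}
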